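\documentclass[12pt,a4paper,twoside]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
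\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\lp}{{}^{\perp}}
\newcommand{\stage}[1]{\medskip\noindent\underline{Stage (#1)}:}

\begin{document}

\title{Failure of deconstructibility for $\Ext$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that there are a finite-dimensional algebra $R$ and an $R$-module $N$ such that the class of modules $M$ with $\Ext^1_R(M,N)=0$ is not deconstructible. Thus ZFC proves that some cotorsion pair is not generated by a set, which answers a question of Trlifaj. Over a suitable ring the pair can be taken to be complete, which answers a question of Cox, Poveda and Trlifaj. The proof asks whether compactness for $\Hom(-,\bbZ)$ fails at arbitrarily large cardinals, and obtains an example from either answer. The ring cannot be required to be countable, unless Vop\v{e}nka's principle is inconsistent.
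\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Shelah \cite{Sh44,Sh52} proved that in the constructible universe every abelian group $G$ with $\Ext^1(G,\bbZ)=0$ is free. His proof cuts $G$ into smaller groups with the same property, using diamond when $|G|$ is regular and the Singular Compactness Theorem when $|G|$ is singular. Decompositions of this kind have since become a basic tool over arbitrary rings. For a class $\cB$ of modules, let $\lp\cB$ consist of the modules $M$ such that $\Ext^1(M,B)=0$ for all $B\in\cB$. Such a class is called a \emph{root of $\Ext$}, and the compactness property at issue is the following.
\begin{enumerate}
\item[$\Dec(\cB)$:] There is a cardinal $\theta$ such that each $M\in\lp\cB$ is the union of a continuous chain of submodules, starting with $0$, whose consecutive quotients belong to $\lp\cB$ and have cardinality at most $\theta$.
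\end{enumerate}
When this holds, $\lp\cB$ is called \emph{deconstructible}. Equivalently, the cotorsion pair with left class $\lp\cB$ is generated by a set. By the theorem of Eklof and Trlifaj \cite{ET01}, the pair is then complete, so it provides approximations of all modules.

It is known that $\Dec(\cB)$ holds when $\cB$ consists of pure-injective modules \cite{ET00}. Under $\mathbf V=\mathbf L$ it holds for every set $\cB$ over a hereditary ring \cite{ET00}, and more generally for every set $\cB$ such that $\lp\cB$ is closed under pure submodules \cite{ST07}. On the other hand, it is consistent that it fails for the class of Whitehead groups \cite{ES03,EST04}. Cox \cite{Cox22} showed that, relative to Vop\v{e}nka's principle, it is consistent that $\Dec(\cB)$ holds for all classes $\cB$ over all hereditary rings. This left the following problem, recorded in \cite[Question 5.1]{Cox22} and again in \cite{Cox24}.

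\begin{question}[Trlifaj]\label{q:T}
Does ZFC prove that, over some ring, some cotorsion pair is not generated by a set?
\end{question}

Cox, Poveda and Trlifaj \cite{CPT} ask for more: does ZFC prove that some root of $\Ext$ is precovering without being deconstructible?

Our starting point is the work of Asgharzadeh, Golshani and Shelah \cite{AGS} on compactness for $\Hom$. Their property $\Pr_\lambda$ says that an abelian group of cardinality $\lambda$ with no nonzero homomorphism to $\bbZ$ has a nonzero subgroup of smaller cardinality with no such homomorphism either. They show that in $\mathbf L$ this fails at suitable singular cardinals, and they name $\Ext$ as the next functor to be studied. We show that, whichever way $\Pr_\lambda$ behaves for large $\lambda$, it yields a failure of compactness for $\Ext$. This answers both questions.

\begin{theorem}\label{main}
The following are theorems of ZFC.
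\begin{enumerate}
\item[(a)] Over some ring there is a complete cotorsion pair which is not generated by a set. In particular, some root of $\Ext$ is precovering and not deconstructible.
\item[(b)] There is a finite quiver with relations, having three vertices and no oriented cycles, with the following property. For every sufficiently large field $k$, its finite-dimensional $k$-algebra $R_k$ has a module $N$ such that $\lp N$ is not deconstructible.
\end{enumerate}
\end{theorem}

The algebras $R_k$ have global dimension at most two, so Cox's theorem cannot be extended from global dimension one to global dimension two. Part (b) rests on the fact that $R_k$ sees the roots of $\Ext$ of every sufficiently small ring of the same characteristic.

\begin{theorem}\label{universal}
Let $k$ be an infinite field with prime field $k_0$, and let $\Lambda$ be a $k_0$-algebra with $|\Lambda|\le|k|$. There is an exact functor $\Phi\colon\Lambda\Mod\to R_k\Mod$ preserving direct sums, with the following property. For every $\Lambda$-module $B$ there is an $R_k$-module $N$ such that, for all $\Lambda$-modules $M$,
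\[
\Ext^1_\Lambda(M,B)=0\iff\Ext^1_{R_k}(\Phi M,N)=0 .
\]
\end{theorem}

Some largeness of the ring in Theorem \ref{main} is unavoidable. Write $(\diamondsuit)$ for the statement that $\diamondsuit_S$ holds for every stationary subset $S$ of every regular uncountable cardinal.

\begin{theorem}\label{countable}
Let $(*)$ be the statement that $\lp N$ is deconstructible for every module $N$ over every countable ring.
\begin{enumerate}
\item[(a)] $(*)$ implies that there is an $\omega_1$-strongly compact cardinal.
\item[(b)] If $(\diamondsuit)$ holds and there is a proper class of strongly compact cardinals, then $(*)$ holds.
\item[(c)] If $(\diamondsuit)$ and Vop\v{e}nka's principle hold, then every cotorsion pair over every countable ring is generated by a set.
\end{enumerate}
\end{theorem}

The hypothesis of (c) is consistent if Vop\v{e}nka's principle is \cite[Appendix A]{Cox22}. So, relative to that principle, the existence of a non-deconstructible root of $\Ext$ over a countable ring is independent of ZFC.

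The proof of Theorem \ref{main} is by cases. By work of Eda--Abe \cite{EA} and Bagaria--Magidor \cite{BM}, $\Pr_\lambda$ holds for all large $\lambda$ exactly when there is an $\omega_1$-strongly compact cardinal. If there is none, we turn the vanishing of $\Hom$ into the vanishing of $\Ext^1$ over a triangular matrix ring. This case is a translation of the theorem of \cite{CPT} on the torsion class of $\bbZ$. The main point is the opposite case. There, compactness makes $\Ext^1(N^I,N)$ vanish for all $I$, for a suitable module $N$ which behaves like $\bbZ$, and slenderness prevents the products $N^I$ from being decomposed.

Several ingredients have earlier sources. That compact cardinals give small modules a weak form of pure-injectivity is used in \cite{Sar15,CS}. Our argument about products is related to the proofs that the flat Mittag-Leffler modules, which do not form a root of $\Ext$, are not deconstructible; see \cite{HT}. The passage from a finitely presented algebra to a finite-dimensional one is due to Neeman, Ranicki and Schofield \cite{NRS}. For background we refer to \cite{EM02,GT}.

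\section{Preliminaries}

Rings have a unit. Modules are left modules unless stated otherwise, and a right module is regarded as a left module over the opposite ring.

\begin{notation}
We write $\Ext$ for $\Ext^1$, and $\lp N$ for $\lp\{N\}$. The class $\cA^\perp$ consists of the modules $B$ with $\Ext(A,B)=0$ for all $A\in\cA$. A \emph{cotorsion pair} is a pair $(\cA,\cB)$ with $\cA=\lp\cB$ and $\cB=\cA^\perp$. It is \emph{generated} by $\mathcal S$ if $\cB=\mathcal S^\perp$, and \emph{cogenerated} by $\mathcal S$ if $\cA=\lp\mathcal S$. It is \emph{complete} if every module $M$ fits into exact sequences
\begin{equation}\label{eq:approx}
0\to B\to A\to M\to0\qquad\text{and}\qquad 0\to M\to B'\to A'\to0
\end{equation}
with $A,A'\in\cA$ and $B,B'\in\cB$. In that case every map from a member of $\cA$ to $M$ factors through $A\to M$, so $\cA$ is \emph{precovering}.
\end{notation}

\begin{fact}\label{cotorsion}
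(See \cite[Chapters 5--7]{GT}.) Let $(\cA,\cB)$ be a cotorsion pair.
\begin{enumerate}
\item[(a)] (Salce \cite{Sal}.) If one of the two sequences in \eqref{eq:approx} exists for every $M$, then the pair is complete.
\item[(b)] The pair is generated by a set if and only if $\cA$ is deconstructible.
\item[(c)] (Hill's lemma.) Suppose $\cA$ is deconstructible. Then there is an infinite cardinal $\theta$ such that every $M\in\cA$ has a family $\cH$ of submodules with these properties: $0\in\cH$; $\cH$ is closed under arbitrary sums; each element of $M$ lies in a member of $\cH$ of cardinality at most $\theta$; and $H,M/H\in\cA$ for all $H\in\cH$.
\end{enumerate}
\end{fact}

We shall refute the following consequence of deconstructibility, which is easy to move from one ring to another.

\begin{definition}\label{club}
Let $\cA$ be a class of modules and $M\in\cA$. A \emph{$\theta$-club for $M$ in $\cA$} is a family $\cH$ of submodules of $M$, each of cardinality at most $\theta$, such that:
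\begin{enumerate}
\item[(a)] every subset of $M$ of cardinality at most $\theta$ is contained in a member of $\cH$;
\item[(b)] $\cH$ is closed under unions of increasing $\omega$-chains;
\item[(c)] $H\in\cA$ and $M/H\in\cA$ for all $H\in\cH$.
\end{enumerate}
The class $\cA$ has the \emph{club property} if, for all sufficiently large $\theta$, each of its members has a $\theta$-club in $\cA$.
\end{definition}

By Fact \ref{cotorsion}(c), a deconstructible root of $\Ext$ has the club property.

\begin{lemma}\label{transfer}
Let $\Phi\colon\Lambda\Mod\to R\Mod$ be an exact functor preserving direct sums. Let $\cA$ and $\cA'$ be roots of $\Ext$ over $\Lambda$ and $R$ such that $M\in\cA$ if and only if $\Phi M\in\cA'$. If $\cA'$ has the club property, then so does $\cA$.
\end{lemma}

\begin{proof}
Let $\theta\ge|\Lambda|+|\Phi\Lambda|+\aleph_0$ be large enough for $\cA'$. Let $M\in\cA$, and let $\cH'$ be a $\theta$-club for $\Phi M$. For a submodule $H\subseteq M$ we regard $\Phi H$ as a submodule of $\Phi M$. The functor $\Phi$ preserves directed unions. So every subset of $\Phi M$ of size at most $\theta$ lies in some $\Phi H$ with $|H|\le\theta$. Also $|H|\le\theta$ implies $|\Phi H|\le\theta$, since $\Phi H$ is a quotient of $(\Phi\Lambda)^{(H)}$.

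Put $\cH=\{H\subseteq M:|H|\le\theta,\ \Phi H\in\cH'\}$. Clauses (b) and (c) of Definition \ref{club} are clear. For (a), start with any submodule $H_0$ of size at most $\theta$. Choose an increasing sequence of submodules $H_n$ of size at most $\theta$, and $H'_n\in\cH'$, with $\Phi H_n\subseteq H_n'\subseteq\Phi H_{n+1}$. Then $\bigcup_nH_n\in\cH$.
\end{proof}

For the rest of this section, and in the next, $D$ is a countable principal ideal domain which is not a field. The cases we need are $D=\bbZ$ and $D=k_0[z]$ for a prime field $k_0$. We write $\delta_i$ for the $i$-th unit vector of $D^I$.

\begin{fact}\label{slender}
Let $\varphi\colon D^I\to D$ be a homomorphism.
\begin{enumerate}
\item[(a)] ($D$ is slender.) $\varphi(\delta_i)=0$ for all but finitely many $i$.
\item[(b)] (\L o\'s--Eda; see \cite[Theorem III.3.2]{EM02}.) There are $\omega_1$-complete ultrafilters $U_1,\dots,U_n$ on $I$ such that $\varphi(x)=0$ whenever $\supp(x)\notin U_1\cup\dots\cup U_n$.
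\end{enumerate}
\end{fact}

To see (a), suppose $\varphi(\delta_{i_n})\ne0$ for distinct $i_0,i_1,\dots$, and fix a prime $p$ of $D$. If the integers $m_n$ grow fast enough, the elements $\varphi(\sum_{n\in S}p^{m_n}\delta_{i_n})$, for $S\subseteq\omega$, are pairwise distinct. This is impossible, as $D$ is countable.

\begin{definition}
An uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if every proper $\kappa$-complete filter, on any set, extends to an $\omega_1$-complete ultrafilter.
\end{definition}

The next lemma is essentially known \cite{EA,BM,Sar15}. We include the proof, since both alternatives will be used.

\begin{lemma}\label{dichotomy}
\begin{enumerate}
\item[(a)] Suppose there is no $\omega_1$-strongly compact cardinal. Then for every infinite $\theta$ there is a $D$-module $G\neq0$ with $\Hom(G,D)=0$, such that $\Hom(G',D)\ne0$ for every nonzero submodule $G'$ of cardinality at most $\theta$.
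\item[(b)] Suppose $\kappa$ is $\omega_1$-strongly compact. Let $0\to D\to E\xrightarrow{q}G\to0$ be exact. If $q^{-1}(G')\to G'$ splits for every submodule $G'\subseteq G$ of cardinality at most $\kappa$, then $q$ splits.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a proper $\theta^+$-complete filter $\cF$ on a set $I$ which has no extension to an $\omega_1$-complete ultrafilter. Let $G$ be the reduced power $D^I/\cF$. A homomorphism $G\to D$ gives a homomorphism $\varphi\colon D^I\to D$ which kills every element vanishing on a set in $\cF$. Let $U_1,\dots,U_n$ be as in Fact \ref{slender}(b). No $U_j$ extends $\cF$, so some $S\in\cF$ belongs to none of them. Every $x\in D^I$ is the sum of an element supported in $S$ and an element vanishing on $S$. Hence $\varphi=0$.

Now let $0\ne G'\subseteq G$ with $|G'|\le\theta$, and choose representatives for the elements of $G'$. There is one set $S\in\cF$ on which the representatives satisfy all the linear relations that hold in $G'$. Evaluation at any $i\in S$ is a homomorphism $G'\to D$. The representative of a nonzero element cannot vanish on $S$, so one of these homomorphisms is nonzero.

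(b) Let $J$ be the set of submodules of $G$ of cardinality at most $\kappa$. For $G'\in J$ choose a retraction $\rho_{G'}\colon q^{-1}(G')\to D$. The sets $\{G'\in J:x\in G'\}$, for $x\in G$, generate a proper $\kappa$-complete filter. Extend it to an $\omega_1$-complete ultrafilter $U$. For $y\in E$, the value $\rho_{G'}(y)$ is defined for $U$-almost all $G'$. Since $D$ is countable, it equals a fixed element $\rho(y)$ for $U$-almost all $G'$. Then $\rho\colon E\to D$ is a retraction.
\end{proof}

\section{Controlling $\Ext(M,N)$}

In this section we prove Theorem \ref{main}(a). It follows from the case $D=\bbZ$ of the next result, together with Fact \ref{cotorsion}.

\begin{theorem}\label{ring}
There are a $D$-algebra $\Lambda$, a class $\cB$ of $\Lambda$-modules and a module $N\in\cB$ such that:
\begin{enumerate}
\item[(a)] neither $\lp N$ nor $\lp\cB$ has the club property;
\item[(b)] the cotorsion pair cogenerated by $\cB$ is complete.
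\end{enumerate}
If there is no $\omega_1$-strongly compact cardinal, we can take for $\Lambda$ the ring of triangular $2\times2$ matrices over $D$. If $\kappa$ is $\omega_1$-strongly compact, we can take $|\Lambda|\le2^{2^\kappa}$ and $\cB=\{N\}$.
\end{theorem}

\begin{proof}
Stages (A) and (B) treat the case where there is no $\omega_1$-strongly compact cardinal. Stages (C) and (D) treat the other case.

\stage{A} Assume there is no $\omega_1$-strongly compact cardinal, and let $\Lambda$ be the triangular matrix ring. A $\Lambda$-module is a homomorphism $(M_1\to M_0)$ of $D$-modules. An extension of $(G\to0)$ by $(0\to C)$ is just a homomorphism $G\to C$, and it splits exactly when that homomorphism is zero. Thus
\begin{equation}\label{eq:shift}
\Ext_\Lambda\bigl((G\to0),(0\to C)\bigr)=0\iff\Hom_D(G,C)=0 .
\end{equation}
Let $\cT=\{G:\Hom(G,D)=0\}$. This class contains the divisible modules and is closed under quotients, direct sums and extensions. Put
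\[
N=(0\to D),\qquad\cB=\{(0\to C):\Hom(G,C)=0\text{ for all }G\in\cT\}.
\]
By \eqref{eq:shift}, the module $(G\to0)$ belongs to $\lp N$ if and only if $G\in\cT$, and the same is true for $\lp\cB$.

Given an infinite $\theta$, take $G$ as in Lemma \ref{dichotomy}(a). Then $(G\to0)$ lies in both classes. Its submodules have the form $(G'\to0)$, and no nonzero one of size at most $\theta$ lies in either class. So it has no $\theta$-club, and (a) holds.

\stage{B} We prove (b) in the same case. Let $M=(u\colon M_1\to M_0)$ be a $\Lambda$-module. Let $K$ be the largest submodule of $\Coker u$ which belongs to $\cT$, and let $C=(\Coker u)/K$. Then $(0\to C)\in\cB$, and there is an obvious map $M\to(0\to C)$.

Embed each $M_i$ in a divisible module $I_i$, and let $J=(I_1\oplus I_0\to I_0)$ be the projection. This is an injective $\Lambda$-module, and $M$ embeds in it. We obtain an exact sequence
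\[
0\to M\to J\oplus(0\to C)\to Z\to0,\qquad Z=(w\colon Z_1\to Z_0),
\]
whose middle term belongs to $(\lp\cB)^\perp$. The snake lemma gives an exact sequence
\[
I_1\to\Ker w\to\Coker u\to C\to\Coker w\to0 .
\]
So $w$ is onto, and $\Ker w$ has a divisible submodule with quotient $K$. Hence $\Ker w\in\cT$.

Now $Z$ has the submodule $(\Ker w\to0)\in\lp\cB$, with quotient isomorphic to $(\mathrm{id}\colon Z_0\to Z_0)$. This quotient also belongs to $\lp\cB$. Indeed, an extension of it by $(0\to C')$ has the form $(Z_0\to E)$, where the structure map is a section of $E\to Z_0$, and this section splits the extension. Therefore $Z\in\lp\cB$, and Fact \ref{cotorsion}(a) applies.

\stage{C} From now on $\kappa$ is $\omega_1$-strongly compact. Let $P$ be the direct sum of a set of representatives of the $D$-modules of cardinality at most $\kappa$, and let $\Lambda=\End_D(P)$. Then $|P|\le2^\kappa$ and $|\Lambda|\le2^{2^\kappa}$. We work with right $\Lambda$-modules, and put
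\[
N=\Hom_D(P,D),\qquad\cB=\{N\}.
\]
Let $e\in\Lambda$ be the projection onto the summand $D$ of $P$, so that $e\Lambda e\cong D$. For $x\in P$, let $\hat x$ be the unique element of $\Lambda e$ which sends the generator $1$ of this summand to $x$. The map $x\mapsto\hat x$ identifies $P$ with $\Lambda e$. For every $D$-module $G$, evaluation at $1$ identifies $\Hom_D(P,G)e$ with $G$; in particular $Ne=D$. Since $N=\Hom_D(\Lambda e,D)$, adjunction shows that restriction is an isomorphism
\begin{equation}\label{eq:adj}
\Hom_\Lambda(L,N)\xrightarrow{\ \cong\ }\Hom_D(Le,D)
\end{equation}
for every right $\Lambda$-module $L$.

\begin{claim}\label{vanish}
$\Ext_\Lambda(\Hom_D(P,G),N)=0$ for every $D$-module $G$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $0\to N\to E\to\Hom_D(P,G)\to0$ be exact. Multiplying by $e$ gives an exact sequence of $D$-modules
\begin{equation}\label{eq:corner}
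0\to D\to Ee\to G\to0 .
\end{equation}
Let $G'\subseteq G$ have cardinality at most $\kappa$. As $G'$ is isomorphic to a summand of $P$, there are maps $\iota\colon G'\to P$ and $f\colon P\to G$ such that $f\iota$ is the inclusion. Lift $f$ to an element $\tilde f\in E$. The map
\[
G'\to Ee,\qquad g\mapsto\tilde f\cdot\widehat{\iota(g)},
\]
is $D$-linear, and its composite with $Ee\to G$ sends $g$ to $f(\iota(g))=g$. So \eqref{eq:corner} splits over $G'$.

By Lemma \ref{dichotomy}(b) there is a retraction $Ee\to D$. By \eqref{eq:adj} it extends to a $\Lambda$-homomorphism $E\to N$. This homomorphism is the identity on $Ne$, and hence on $N$, by \eqref{eq:adj} again.
\end{proof}

In particular,
\[
N^I=\Hom_D(P,D^I)\in\lp N\qquad\text{for every set }I.
\]
Clause (b) now follows by the dual of Bongartz's argument. Given $M$, let $I=\Ext_\Lambda(M,N)$. Let $0\to N^I\to A\to M\to0$ be an extension whose pushout along the projection indexed by $\xi\in I$ is $\xi$. The connecting map $\Hom(N^I,N)\to\Ext(M,N)$ is onto. So $\Ext(A,N)$ embeds in $\Ext(N^I,N)=0$. Since $N^I\in(\lp N)^\perp$, Fact \ref{cotorsion}(a) applies.

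\stage{D} It remains to prove (a). Let $\theta$ be infinite, let $|I|>2^\theta$, and let $M=N^I$. Thus $M\in\lp N$ and $Me=D^I$. Suppose that $\cH$ is a $\theta$-club for $M$ in $\lp N$.

We choose an increasing sequence $H_n\in\cH$, and pairwise distinct elements $i_0,j_0,i_1,j_1,\dots$ of $I$, such that
\[
x(i_n)=x(j_n)\ \text{ for all }x\in H_ne,\qquad\text{and}\qquad\delta_{i_n}\in H_{n+1}e .
\]
Start with any $H_0\in\cH$. Given $H_n$, there are at most $2^\theta$ functions from $H_ne$ to $D$. So two coordinates $i_n\neq j_n$, not used before, induce the same function. Then $H_{n+1}$ exists by Definition \ref{club}(a).

Let $H=\bigcup_nH_n\in\cH$, and define $\varphi\colon He\to D$ by
\[
\varphi(x)=\sum_{n<\omega}\bigl(x(i_n)-x(j_n)\bigr).
\]
If $x\in H_me$, the terms with $n\ge m$ vanish. So $\varphi$ is a well-defined homomorphism, and $\varphi(\delta_{i_n})=1$ for all $n$. Since $\Ext_\Lambda(M/H,N)=0$, every homomorphism $H\to N$ extends to $M$. By \eqref{eq:adj}, $\varphi$ extends to a homomorphism $D^I\to D$. This contradicts Fact \ref{slender}(a).
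\end{proof}

\begin{remark}
Let $D=\bbZ$, and let $G$ be any counterexample to $\Pr_\lambda$, for instance one of the groups of singular cardinality constructed in $\mathbf L$ in \cite{AGS}. In the notation of Stage (A), $(G\to0)$ is a member of $\lp N$ of cardinality $\lambda$, and no nonzero submodule of smaller cardinality belongs to $\lp N$. Stage (A) also shows that the theorem of \cite{ET00} on hereditary rings under $\mathbf V=\mathbf L$ does not extend to triangular matrices over $\bbZ$.
\end{remark}

\section{Finite-dimensional algebras}

We now prove Theorem \ref{universal} and deduce Theorem \ref{main}(b). The idea is to record the multiplication table of a ring in finitely many operators, using eigenvalues as names for its elements. This creates unwanted extensions, which we remove by making the coefficient module divisible with respect to the naming operators.

\begin{definition}\label{gamma}
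For a field $k$, let $\Gamma_k$ be the algebra whose modules $Y$ consist of $k$-vector spaces $Y_0,Y_1,Y_2$ and linear maps
\[
s,r\colon Y_1\to Y_0,\quad t\colon Y_1\to Y_1,\quad d_0,d_1,d_2\colon Y_2\to Y_1,\quad t_0,t_1,t_2\colon Y_2\to Y_2,
\]
subject to $t_it_j=t_jt_i$, $td_i=d_it_i$ and
\begin{equation}\label{eq:simplex}
sd_1=sd_2,\qquad sd_0=rd_2,\qquad rd_0=rd_1 .
\end{equation}
\end{definition}

The relations \eqref{eq:simplex} are those of the three edges $d_i$ of a triangle, with $s$ and $r$ as source and range. As a unital algebra, $\Gamma_k$ has twelve generators $g_1,\dots,g_{12}$, namely three idempotents and the nine maps. Putting $g_0=1$, it is defined by finitely many relations $\sum_{i,j}c_{ij}g_ig_j=0$, with integer coefficients not depending on $k$.

\begin{definition}\label{Rk}
Let $R_k$ be the $k$-algebra of the quiver with three vertices, thirteen arrows $x_0,\dots,x_{12}$ from the first vertex to the second, and thirteen arrows $y_0,\dots,y_{12}$ from the second to the third. The relations are $y_ix_0=y_0x_i$ for all $i$, and $\sum_{i,j}c_{ij}y_ix_j=0$ for each defining relation of $\Gamma_k$.
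\end{definition}

The quiver has no path of length three. So $R_k$ is finite-dimensional and has global dimension at most two.

\begin{proof}[Proof of Theorem \ref{universal}]
The functor $\Phi$ will be a composite
\[
\Lambda\Mod\to(k\otimes_{k_0}\Lambda)\Mod\to kX\Mod\to\Gamma_k\Mod\to R_k\Mod ,
\]
where $kX$ is the algebra of a monoid $X$. Each of the four functors will be exact and preserve direct sums, so it suffices to verify the condition on $\Ext$ for each of them. Note that an exact full embedding whose image is closed under extensions induces isomorphisms on $\Ext$.

\stage{A} \emph{From $\Lambda$ to a monoid.} Let $\Lambda_k=k\otimes_{k_0}\Lambda$, which is free as a $\Lambda$-module. The first functor is $k\otimes_{k_0}-$. For a $\Lambda$-module $B$, the $\Lambda_k$-module $B'=\Hom_{k_0}(k,B)$ is a product of copies of $B$ when restricted to $\Lambda$. Also
\[
\Ext_{\Lambda_k}(k\otimes_{k_0}M,B')\cong\Ext_\Lambda(M,B').
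\]
So this group vanishes exactly when $\Ext_\Lambda(M,B)$ does.

Let $X$ be the multiplicative monoid of the matrix ring $M_2(\Lambda)$; then $|X|\le|k|$. A $kX$-module is a $k$-vector space $V$ with a monoid homomorphism $\rho\colon X\to\End_k(V)$. By Morita equivalence, $M\mapsto M^2$ identifies $\Lambda_k\Mod$ with the full subcategory of those $V$ for which $\rho$ is additive. This is the second functor.

We claim that $\rho$ is additive if and only if
\begin{equation}\label{eq:additive}
\rho(0)=0\qquad\text{and}\qquad\rho(e_{11})+\rho(e_{22})=1,
\end{equation}
where the $e_{ij}$ are the matrix units. Necessity is clear. If \eqref{eq:additive} holds, then for every matrix $a=(a_{ij})$,
\[
\rho(a)=\sum_{i,j}\rho(e_{ii})\rho(a)\rho(e_{jj})=\sum_{i,j}\rho(a_{ij}e_{ij}).
\]
Applying this to the two factors in
\[
(\alpha+\beta)e_{ij}=(e_{i1}+e_{i2})(\alpha e_{1j}+\beta e_{2j})\qquad(\alpha,\beta\in\Lambda)
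\]
gives $\rho((\alpha+\beta)e_{ij})=\rho(\alpha e_{ij})+\rho(\beta e_{ij})$. So $\rho$ is additive.

An idempotent operator which vanishes on a submodule and on the quotient by it has square zero, and so is zero. Apply this first to $\rho(0)$, and then to $1-\rho(e_{11})-\rho(e_{22})$, which is idempotent once $\rho(0)=0$. We see that \eqref{eq:additive} is preserved under extensions, as required.

\stage{B} \emph{Two functors from $kX$ to $\Gamma_k$.} Fix an injection $a\mapsto\bar a$ from $X$ into $k$. For $p=(a,b)\in X^2$ put
\[
p_0=a,\qquad p_1=ab,\qquad p_2=b .
\]
For $a\in X$ consider the $k[t]$-module
\[
E_a=k[t,(t-\bar a)^{-1}]/k[t],
\]
with basis $(t-\bar a)^{-n}$, $n\ge1$. Write $\sigma_a=(t-\bar a)^{-1}$, and let $\pi\colon E_a\to k$ give the coefficient of $\sigma_a$. On $E_a$, the operator $t-\bar a$ is surjective with kernel $k\sigma_a$, and $t-\bar b$ is bijective for $b\ne a$.

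For a $kX$-module $M$ we define a $\Gamma_k$-module $TM$. With tensor products over $k$, put
\[
(TM)_0=M,\qquad(TM)_1=\bigoplus_{a\in X}E_a\otimes M,
\]
\[
(TM)_2=\bigoplus_{p\in X^2}E_{p_0}\otimes E_{p_1}\otimes E_{p_2}\otimes M .
\]
The operator $t$ acts on $E_a$, and $t_i$ acts as $t$ on the factor $E_{p_i}$. For $v\in E_a$ and $m\in M$ put
\[
s(v\otimes m)=\pi(v)\,m,\qquad r(v\otimes m)=\pi(v)\,am .
\]
For $w=v_0\otimes v_1\otimes v_2\otimes m$ in the summand indexed by $p=(a,b)$, put
\begin{align*}
d_0w&=\pi(v_1)\pi(v_2)\,v_0\otimes bm&&\in E_a\otimes M,\\
d_1w&=\pi(v_0)\pi(v_2)\,v_1\otimes m&&\in E_{ab}\otimes M,\\
d_2w&=\pi(v_0)\pi(v_1)\,v_2\otimes m&&\in E_b\otimes M.
\end{align*}
Clearly $td_i=d_it_i$. Let $c=\pi(v_0)\pi(v_1)\pi(v_2)$. On $w$, both sides of the three relations \eqref{eq:simplex} take the values $cm$, $c\,bm$ and $c\,abm$, respectively. So $TM$ is a $\Gamma_k$-module.

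Let $FM\subseteq TM$ be the submodule obtained by replacing every $E_a$ by $k\sigma_a$. Then $F$ is exact and preserves direct sums. This is the third functor.

\stage{C} \emph{Comparing extensions.} For a $\Gamma_k$-module $Y$, $a\in X$ and $p\in X^2$, put
\[
Y[a]=\Ker(t-\bar a)\subseteq Y_1,\qquad Y[p]=\bigcap_{i<3}\Ker(t_i-\bar p_i)\subseteq Y_2 .
\]
Eigenspaces for different eigenvalues are independent, and $d_iY[p]\subseteq Y[p_i]$. So
\[
Y^\flat=\Bigl(Y_0,\ \bigoplus_{a\in X}Y[a],\ \bigoplus_{p\in X^2}Y[p]\Bigr)
\]
is a submodule of $Y$, functorial in $Y$. We have $(TM)^\flat=FM=(FM)^\flat$.

\begin{claim}\label{flat}
Let $0\to TB\to Y\to FM\to0$ be exact. Then the sequence $0\to FB\to Y^\flat\to FM\to0$ is exact, and it is isomorphic to the image under $F$ of an exact sequence $0\to B\to L\to M\to0$ of $kX$-modules.
\end{claim}

\begin{proof}[Proof of the claim]
The operator $t-\bar a$ is surjective on $(TB)_1$. By the snake lemma, taking $[a]$-eigenspaces preserves exactness of the given sequence. For $p\in X^2$, the operator $t_0-\bar p_0$ is surjective on $(TB)_2$. Its kernel is
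\[
\bigoplus_{q\,:\,q_0=p_0}k\sigma_{q_0}\otimes E_{q_1}\otimes E_{q_2}\otimes B .
\]
On this kernel $t_1-\bar p_1$ is surjective, and on the kernel of both operators $t_2-\bar p_2$ is surjective. Three applications of the snake lemma show that taking $[p]$-eigenspaces preserves exactness as well. This proves the first assertion.

In $FB$ and $FM$, the map $s$ is a bijection from each $[a]$-eigenspace onto the component at vertex $0$. The same is true of $sd_2$ on each $[p]$-eigenspace. By the five lemma,
\[
s\colon Y[a]\to Y_0\qquad\text{and}\qquad sd_2\colon Y[p]\to Y_0
\]
are bijective. Put $L=Y_0$. For $y\in L$ and $a\in X$ define $ay=rv$, where $v\in Y[a]$ is the unique element with $sv=y$. This is compatible with the given actions on $B$ and $M$.

Let $p=(a,b)$ and $y\in L$, and take $w\in Y[p]$ with $sd_2w=y$. We use \eqref{eq:simplex}. Since $d_2w\in Y[b]$, we have $rd_2w=by$. Since $d_1w\in Y[ab]$ and $sd_1w=y$, we have $rd_1w=(ab)y$. Since $d_0w\in Y[a]$ and $sd_0w=rd_2w=by$, we have $rd_0w=a(by)$. Hence
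\[
a(by)=(ab)y .
\]
The unit of $X$ acts on $L$ as an idempotent which is the identity on $B$ and on $M$, so it acts as the identity. Thus $L$ is a $kX$-module.

Use the bijections $s$ and $sd_2$ to identify each eigenspace with $L$. The computation above shows that $d_0,d_1,d_2$ then send $y$ to $by,y,y$, as they do in $FL$. So $Y^\flat\cong FL$, compatibly with the maps from $FB$ and to $FM$.
\end{proof}

We deduce that
\[
\Ext_{kX}(M,B)=0\iff\Ext_{\Gamma_k}(FM,TB)=0 .
\]
Suppose the left side holds, and let $Y$ be an extension of $FM$ by $TB$. The sequence given by Claim \ref{flat} has a section $M\to L$, and $FM\to FL\cong Y^\flat\subseteq Y$ splits $Y$.

Conversely, suppose the right side holds, and let $0\to B\to L\to M\to0$ be exact. Let $Y$ be the pushout of $FB\to FL$ along $FB\subseteq TB$. Then $FL\subseteq Y^\flat$, and both are extensions of $FM$ by $FB$, so they are equal. There is a section $FM\to Y$, and it takes values in $Y^\flat=FL$. It preserves eigenspaces and commutes with $s$ and $r$. Therefore its component at vertex $0$ is a $kX$-linear section $M\to L$.

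\stage{D} \emph{From $\Gamma_k$ to $R_k$.} We follow \cite{NRS}. Send a $\Gamma_k$-module $V$ to the representation with $V$ at all three vertices, in which $x_i$ and $y_i$ act as $g_i$. This is an exact full embedding which preserves direct sums. Its essential image consists of the representations in which $x_0$ and $y_0$ are bijective. Indeed, if we identify the three spaces by means of these two maps, the relations say that $y_i=x_i$ and that these operators satisfy the relations of $\Gamma_k$. By the five lemma, the image is closed under extensions. This is the fourth functor, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $\chi=\aleph_0$ if there is no $\omega_1$-strongly compact cardinal. Otherwise let $\chi=2^{2^\kappa}$, where $\kappa$ is the least one. Let $k$ be a field with $|k|\ge\chi$ and prime field $k_0$.

Theorem \ref{ring}, applied to $D=k_0[z]$, gives a $k_0$-algebra $\Lambda$ with $|\Lambda|\le|k|$ and a $\Lambda$-module $B$ such that $\lp B$ lacks the club property. Take $\Phi$ and $N$ from Theorem \ref{universal}. By Lemma \ref{transfer}, $\lp N$ lacks the club property, so it is not deconstructible.
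\end{proof}

\section{Countable rings}

In this section we prove Theorem \ref{countable}. Flat modules over a countable ring have projective dimension at most one. This lets us apply the known results on classes closed under pure submodules to an auxiliary class of flat modules. Large cardinals then take us back to the original class. We need the following results.

\begin{fact}\label{known}
\begin{enumerate}
\item[(a)] (\v{S}aroch--Trlifaj \cite{ST07}; see \cite[Theorem 1.5]{Cox22}.) Assume $(\diamondsuit)$. If $\mathcal S$ is a set of modules and $\lp\mathcal S$ is closed under pure submodules, then $\lp\mathcal S$ is deconstructible.
\item[(b)] (Cox \cite[Theorem 1.3]{Cox22}.) Assume Vop\v{e}nka's principle. If $\cB$ is a class of modules and $\lp B$ is closed under pure submodules for each $B\in\cB$, then $\lp\cB=\lp\mathcal S$ for some set $\mathcal S\subseteq\cB$.
\item[(c)] (See \cite{BCMR}.) Assume Vop\v{e}nka's principle. Let $\mathcal K$ be a class of structures in a fixed language, closed under isomorphism. There is a cardinal $\nu$ such that each member of $\mathcal K$ has a substructure in $\mathcal K$ of cardinality less than $\nu$.
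\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{countable}]
Clause (a) follows from Theorem \ref{ring} with $D=\bbZ$. For (b) and (c), let $R$ be countable and let $\cA=\lp\cB$. In case (b) we take $\cB=\{N\}$, and in case (c) an arbitrary nonempty class. We show that $\cA$ is deconstructible.

\stage{A} Call a family $\cH$ of submodules of $M\in\cA$ a \emph{$\theta$-frame} if $0\in\cH$, $\cH$ is closed under arbitrary sums, each element of $M$ lies in a member of $\cH$ of size at most $\theta$, and $M/H\in\cA$ for all $H\in\cH$. We do not require $H\in\cA$. We first find an infinite $\theta$ such that every $M\in\cA$ has a $\theta$-frame.

Let $\mathcal P$ be a set of representatives of the finitely presented $R$-modules, with $R\in\mathcal P$. Let $A_0=\bigoplus_{C,C'\in\mathcal P}\Hom_R(C,C')$, and let $A$ be obtained from the ring $A_0$ by adjoining a unit. Then $A$ is countable. Call a right $A$-module $L$ \emph{unitary} if $LA_0=L$. Unitary modules are closed under submodules, quotients and extensions. The functor
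\[
M\longmapsto YM=\bigoplus_{C\in\mathcal P}\Hom_R(C,M)
\]
is an equivalence from $R\Mod$ onto the flat unitary right $A$-modules; see \cite{CB}. If $e\in A$ is the identity map of the object $R$, then $(YM)e=M$.

Let $\cC$ be the class of flat right $A$-modules $L$ such that $\Ext_A(L,YB)=0$ for all $B\in\cB$. Let $J$ be the product of the character modules of the cyclic left $A$-modules. Then $\lp J$ is the class of flat modules, and
\[
\cC=\lp\{YB\oplus J:B\in\cB\}.
\]
Every flat $A$-module is the union of a continuous chain with countable flat quotients. So it has projective dimension at most one, by \cite{Jen} and Auslander's lemma. Suppose $L'$ is pure in $L\in\lp(YB\oplus J)$. Then $L'$ and $L/L'$ are flat, and $\Ext^2_A(L/L',YB)=0$. Hence $L'\in\lp(YB\oplus J)$. By Fact \ref{known}(a), together with Fact \ref{known}(b) in case (c), the class $\cC$ is deconstructible. Let $\theta$ be given for $\cC$ by Fact \ref{cotorsion}(c).

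Let $M\in\cA$ and $B\in\cB$. An extension of $YM$ by $YB$ is flat and unitary. So it comes from an extension of $M$ by $B$, and it splits. Thus $YM\in\cC$. Let $\widetilde\cH$ be a family for $YM$ as in Fact \ref{cotorsion}(c). Each $\widetilde H\in\widetilde\cH$ is flat and unitary, so $\widetilde H=YH$ for the submodule $H=\widetilde He$ of $M$. Since $\Ext_A(YM/YH,YB)=0$ and $Y$ is fully faithful, every homomorphism $H\to B$ extends to $M$. As $\Ext_R(M,B)=0$, it follows that $\Ext_R(M/H,B)=0$. Hence $\{\widetilde He:\widetilde H\in\widetilde\cH\}$ is a $\theta$-frame for $M$.

\stage{B} It now suffices to find a cardinal $\nu$ with the following property:
\begin{enumerate}
\item[$(\dagger)$] if $0\ne M\in\cA$ and $\cH$ is a $\theta$-frame for $M$, then $\cH$ has a nonzero member of cardinality less than $\nu$ which belongs to $\cA$.
\end{enumerate}
Indeed, for $H\in\cH$ the family $\{H'/H:H\subseteq H'\in\cH\}$ is a $\theta$-frame for $M/H$. Applying $(\dagger)$ repeatedly, and taking unions at limit stages, we obtain a continuous chain in $\cH$ from $0$ to $M$. Its consecutive quotients lie in $\cA$ and have size less than $\nu$.

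In case (c), let $\mathcal K$ be the class of members of $\cA$ expanded by one constant and $\theta$ unary functions $f_\xi$. Take $\nu$ from Fact \ref{known}(c). Given $M$ and $\cH$, interpret the constant as a nonzero element. Choose the functions so that, for each $x\in M$, the set $H_x=\{f_\xi(x):\xi<\theta\}$ is a member of $\cH$ containing $x$. Let $L\in\mathcal K$ be a substructure of size less than $\nu$. Then $0\ne L=\sum_{x\in L}H_x\in\cH$, which proves $(\dagger)$.

\stage{C} In case (b), let $\nu>\theta+|N|$ be strongly compact. Given $M$ and $\cH$ as in $(\dagger)$, let $\cH_\nu$ consist of the members of $\cH$ of size less than $\nu$. This family is closed under sums of fewer than $\nu$ members.

Let $L\in\cH_\nu$ and $0\ne\xi\in\Ext(L,N)$. We claim that there is $L'\in\cH_\nu$ containing $L$ such that $\xi$ is not in the image of $\Ext(L',N)$. Otherwise, for each such $L'$ choose an extension $0\to N\to E_{L'}\to L'\to0$ which restricts to $\xi$. Take a $\nu$-complete ultrafilter on the set of these $L'$ such that each element of $M$ belongs to almost all $L'$. Form the ultraproduct of the extensions. Its left term is $N$, because $|N|<\nu$, and $M$ embeds diagonally in its right term. Pulling back gives an element of $\Ext(M,N)$ which restricts to $\xi$. This contradicts $\Ext(M,N)=0$.

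As $\nu$ is inaccessible, $|\Ext(L,N)|<\nu$. Taking a sum, we find one $L'\in\cH_\nu$ containing $L$ for which $\Ext(L',N)\to\Ext(L,N)$ is zero. Starting from a nonzero member $L_0$ of $\cH_\nu$, choose an increasing chain $L_n\in\cH_\nu$ in this way, and let $L_\omega=\bigcup_nL_n\in\cH_\nu$. There is an exact sequence
\[
0\to{\varprojlim}^1\Hom(L_n,N)\to\Ext(L_\omega,N)\to\varprojlim\Ext(L_n,N)\to0 .
\]
The right term vanishes by construction. Since $M/L_n\in\cA$, every homomorphism $L_n\to N$ extends to $M$. So the tower on the left has surjective transition maps, and the left term vanishes too. Thus $L_\omega\in\cA$, which proves $(\dagger)$.
\end{proof}

For a countably infinite field $k$, it follows that the existence of a non-deconstructible root of $\Ext$ over $R_k$ is independent of ZFC, relative to Vop\v{e}nka's principle. For all sufficiently large fields such a root exists outright. Our bound on the size of the field depends on the least $\omega_1$-strongly compact cardinal, when there is one, and we do not know whether this dependence is needed.

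\begin{question}
Does ZFC prove that there is a non-deconstructible root of $\Ext$ over a ring of cardinality $\aleph_1$, or over a finite-dimensional complex algebra?
\end{question}

\end{document}
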